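\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\tend}{{t_{\mathrm{end}}}}

\begin{document}
\title[The long path in DLA on the Boolean lattice]{A short proof of the long path theorem for diffusion limited aggregation on the Boolean lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frieze and Pegden introduced a version of Diffusion Limited Aggregation on the Boolean lattice $\{0,1\}^n$. They proved that, for each $a<\frac12$, it ends with high probability by growing an isolated path of length $n^a$ to the top vertex.

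We give a short proof, based on one recurrence for the expected final sizes of the levels. It needs no concentration inequality and gives every length $o(\sqrt n)$, which is best possible. We also shorten the proofs of their results on the lower levels, and confirm their conjecture that the process stops after $o(2^n)$ steps.
\end{abstract}

\maketitle

\section{Introduction}
Diffusion Limited Aggregation (DLA), due to Witten and Sander \cite{WS}, grows a cluster by releasing random walkers one after another and freezing each where it first runs into the cluster. On $\mathbb{Z}^d$ the model is notoriously hard to analyze. Kesten \cite{K} bounded the length of its arms, and Eberz-Wagner \cite{EW} showed that the planar cluster has infinitely many holes; see Dembo and Junge \cite{DJ} for recent progress.

Frieze and Pegden \cite{FP} found that much more can be said on the Boolean lattice $\{0,1\}^n$. Let $\rho_1,\rho_2,\dots$ be independent, uniformly random decreasing paths from $\one=(1,\dots,1)$ to $\zero=(0,\dots,0)$, and let $C_0=\{\zero\}$. At step $t$ a particle follows $\rho_t$ and is \emph{deposited} at the vertex just before the first vertex of $C_{t-1}$ on this path. Adding that vertex to $C_{t-1}$ gives the set $C_t$ of \emph{occupied} vertices. The last step, $\tend$, is the one that occupies $\one$. The \emph{level} $\cL_k$ consists of the $N_k=\binom nk$ vertices with exactly $k$ ones.

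Our main purpose is to give a simple proof of their long path theorem.

\begin{theorem}[{\cite[Theorem 1.5]{FP}}]\label{t.path}
Fix $a<\frac12$. Then w.h.p.\ every level $\cL_k$ with $k\ge n-n^a$ contains exactly one vertex of $C_\tend$.
\end{theorem}

Each particle is deposited directly above an occupied vertex, so these vertices form a path. We deduce Theorem \ref{t.path} from a bound that holds for linearly many levels.

\begin{theorem}\label{t.mean}
For all large $n$ and all $0\le d\le n/200$,
\[
\E|\cL_{n-d}\cap C_\tend|\le 1+\frac{21d}{n}.
\]
\end{theorem}

The proof in \cite{FP} follows the growth of the upper levels through time. It starts from a stopping time whose thresholds are tuned using asymptotics for the Barnes function, and then proves concentration one level at a time. Cooper and Frieze \cite{CF} also use level-by-level concentration to obtain isolated paths in other layered graphs.

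We compare only the \emph{final} sizes of adjacent levels. Once a high level holds a few vertices, the process ends so soon that this level gains only a small fraction of the number of vertices on the level below. This gives a contracting recurrence, and the contraction is strong enough that we can start it from the trivial bound $|\cL_k\cap C_\tend|\le N_k$.

The one-step estimates \eqref{up} and \eqref{down} below are essentially those of \cite{FP}, and the case $m=1$ of our recurrence is a form of the last stage of their proof. The observation that a well-occupied layer makes a DLA cluster rise quickly was used on cylinders by Benjamini and Yadin \cite[Section 3.1]{BY}. The new step is to close these estimates into a recurrence for expectations, Lemma \ref{l.rec}.

The other theorems of \cite{FP} concern the bottom of the lattice. They are all contained in the following statement.

\begin{theorem}\label{t.low}
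W.h.p.\ the following hold for all $1\le k\le 10^{-6}n$.
\begin{enumerate}
\item[(a)] $|\cL_k\setminus C_\tend|<e^{-n/(100k)}N_k$.
\item[(b)] If $k\ge\sqrt{3n/\log n}$, then $|\cL_k\setminus C_\tend|\ge e^{-10n/(9k)}N_k$.
\end{enumerate}
\end{theorem}

Since $N_k\le n^k$, part (a) shows that $\cL_k$ is full for $k\le\sqrt{n/(100\log n)}$. It bounds the unoccupied fraction by $n^{-K}$ for $k\le n/(150K\log n)$, where $K>0$ is fixed, and by $2\varepsilon$ for $k<\varepsilon^3n$, where $\varepsilon\le\frac1{100}$. These are Theorems 1.1--1.3 of \cite{FP}. Part (b) is their Theorem 1.4 with a small prefactor removed. For Theorem \ref{t.low} we keep the plan of \cite{FP} and simplify its execution.

Section \ref{s.path} contains the entire proof of Theorems \ref{t.path} and \ref{t.mean}. Section \ref{s.low} proves Theorem \ref{t.low}, and Section \ref{s.q} settles a question and a conjecture from \cite{FP}.

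\subsection*{Notation}
We write w.h.p.\ for ``with probability tending to $1$ as $n\to\infty$'', and assume throughout that $n$ is large. Logarithms are natural. We let $\cF_t$ denote the history of the first $t$ steps, and put $C_t=C_\tend$ for $t>\tend$.

\section{Long path}\label{s.path}

\subsection{Setup}
A vertex of $\cL_{n-d}$ is said to have \emph{depth} $d$; there are $N_d$ such vertices. Let
\[
X_{d,t}=|\cL_{n-d}\cap C_t|,\qquad X_d=X_{d,\tend},\qquad \mu_d=\E X_d.
\]
A step \emph{opens} a depth if it deposits the first particle there. The depths are opened in the order $n-1,n-2,\dots,0$, so $X_d\ge1$ for every $d$.

On the event $t\le\tend$ we have, for $0\le d<n$ and $1\le i\le n$,
\begin{align}
\Pr(\text{step $t$ deposits at depth $d$}\mid\cF_{t-1})&\le \frac{X_{d+1,t-1}}{N_{d+1}},\label{up}\\
\Pr(\text{step $t$ deposits at a depth less than $i$}\mid\cF_{t-1})&\ge \frac{X_{i,t-1}}{N_i}.\label{down}
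\end{align}
\textbf{Explanation:} The path $\rho_t$ crosses each level at a uniformly random vertex. A deposit at depth $d$ requires its vertex of depth $d+1$ to be occupied. If its vertex of depth $i$ is occupied, then the particle stops somewhere above that vertex.

\subsection{Expected occupancies}
\begin{lemma}\label{l.rec}
For all integers $1\le d<n$ and $m\ge1$,
\[
\mu_d\le m+\frac{N_d/m+N_{d-1}+\dots+N_1}{N_{d+1}}\,\mu_{d+1}.
\]
\end{lemma}
\begin{proof}
Call a step $t\le\tend$ \emph{late} if $X_{d,t-1}\ge m$. For $1\le i\le d$, let $I_i$ be the set of late steps $t$ for which the least occupied depth in $C_{t-1}$ is $i$. These sets partition the late steps, and $\cF_{t-1}$ determines whether $t\in I_i$. The steps that are not late deposit at most $m$ particles at depth $d$, so \eqref{up} gives
\begin{equation}\label{late}
\mu_d\le m+\frac1{N_{d+1}}\sum_{i=1}^d\E\sum_{t\in I_i}X_{d+1,t-1}.
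\end{equation}
By \eqref{down}, a step in $I_i$ opens depth $i-1$ with conditional probability at least $p_i$, where $p_d=m/N_d$ and $p_i=1/N_i$ for $i<d$. Therefore
\[
p_i\E\sum_{t\in I_i}X_{d+1,t-1}
\le\E\sum_{t\in I_i}X_{d+1,t-1}\,\mathbb{I}\{\text{step $t$ opens depth $i-1$}\}
\le\mu_{d+1}.
\]
The last inequality holds because depth $i-1$ is opened only once and $X_{d+1,t-1}\le X_{d+1}$. Substituting in \eqref{late} proves the lemma.
\end{proof}

We apply the lemma twice, first to bound $\mu_d$ by a constant and then to bring the constant down to nearly $1$.

\begin{proof}[Proof of Theorem \ref{t.mean}]
Let $L=\lfloor n/10\rfloor$. For $1\le d<L$ we have $N_d/N_{d+1}=\frac{d+1}{n-d}\le\frac19$, and hence $N_1+\dots+N_{d-1}\le N_d/8$. So Lemma \ref{l.rec} gives
\begin{equation}\label{rec}
\mu_d\le m+\Big(\frac1m+\frac18\Big)\frac{d+1}{n-d}\,\mu_{d+1}\qquad(1\le d<L).
\end{equation}
Taking $m=8$, we get $\mu_d\le 8+\mu_{d+1}/36$. Iterating this from the trivial bound $\mu_L\le N_L\le(en/L)^L\le28^L$ yields
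\[
\mu_d\le 8\cdot\frac{36}{35}+\frac{28^L}{36^{L-d}}.
\]
If $d\le n/200+1$, then $L-d\ge0.95L-2$. As $36^{0.95}>30$, the last term is then $o(1)$, and so $\mu_d\le9$.

Now take $m=1$ in \eqref{rec}. For $1\le d\le n/200$ it gives
\[
\mu_d\le1+\frac98\cdot\frac{d+1}{n-d}\cdot9\le1+\frac{21d}n.
\]
Finally, $\mu_0=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.path}]
Each $X_d-1$ is a nonnegative integer. So for $\ell\le n/200$,
\begin{equation}\label{final}
\Pr(X_d\ne1\text{ for some }d\le\ell)\le\sum_{d=0}^{\ell}(\mu_d-1)\le\frac{21\ell^2}{n}.
\end{equation}
This tends to $0$ whenever $\ell=o(\sqrt n)$, and in particular for $\ell=\lfloor n^a\rfloor$.
\end{proof}

\section{Lower levels}\label{s.low}
Here we prove Theorem \ref{t.low}. Put $k^*=\lfloor10^{-6}n\rfloor$ and $\tau_k=\lfloor N_{k+1}/20\rfloor$. For union bounds we use
\begin{equation}\label{few}
\sum_{k\le k^*+1}2^kN_k\le\Big(\frac{2en}{k^*+1}\Big)^{k^*+1}\le e^{n/10^4}.
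\end{equation}
As in \cite{FP}, we show that $\cL_k$ nearly fills between times $\tau_{k-1}$ and $\tau_k$, before the higher levels obstruct it. Let $\Phi_{v,t}$ be the proportion of decreasing paths from $\one$ to $v$ that meet $C_t\setminus\{v\}$. It is nondecreasing in $t$.

\begin{lemma}\label{l.block}
W.h.p.\ $\Phi_{v,\tau_k}\le\frac12$ for all $1\le k\le k^*$ and $v\in\cL_k$.
\end{lemma}
\begin{proof}
Let $h=\lfloor n/3\rfloor$ and $\tau=\tau_{k^*}$. For $k^*<j<h$ we have $\tau\le N_j/20$, so \eqref{up} gives $\E|\cL_{j+1}\cap C_\tau|\le\frac1{20}\E|\cL_j\cap C_\tau|$. Hence $\E|\cL_h\cap C_\tau|\le2^n20^{-(h-k^*-1)}=o(1)$, and w.h.p.\ $C_\tau$ lies below level $h$.

Fix $v\in\cL_k$. Give each vertex $u>v$ on a level $j\le h$ the weight $\binom{n-k}{j-k}^{-1}$, which is the proportion of paths from $\one$ to $v$ that contain $u$. Give all other vertices weight $0$. Let $W_t$ be the largest weight on $\rho_t$, and let $W=\sum_{t\le\tau_k}W_t$. Each step deposits at most one vertex, so $\Phi_{v,\tau_k}\le W$ when $C_\tau$ lies below level $h$.

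The $W_t$ are independent and at most $1/(n-k)$. Each level $j\in(k,h]$ has total weight $1$, so $\E W_t\le\sum_{k<j\le h}1/N_j\le2/N_{k+1}$. Since $2^x\le1+x$ on $[0,1]$,
\[
\E2^{(n-k)W}\le\Big(1+\frac{2(n-k)}{N_{k+1}}\Big)^{\tau_k}\le e^{(n-k)/10}.
\]
Markov's inequality gives $\Pr(W>\frac12)\le e^{-n/5}$, and \eqref{few} completes the proof.
\end{proof}

Call level $k$ \emph{ready} if each of its vertices has at least $\frac{19}{20}$ of its lower neighbors in $C_{\tau_{k-1}}$. Let $\cG_k$ be the event that level $k$ is ready and $\Phi_{v,\tau_k}\le\frac12$ for all $v\in\cL_k$.

\begin{lemma}\label{l.fill}
For $1\le k\le k^*$ and $S\subseteq\cL_k$,
\[
\Pr(\cG_k\text{ and }S\cap C_{\tau_k}=\varnothing)\le e^{-|S|n/(90k)}.
\]
\end{lemma}
\begin{proof}
For $\tau_{k-1}\le t\le\tau_k$, let $\cA_t$ be the event that level $k$ is ready, $S\cap C_t=\varnothing$, and $\Phi_{v,t}\le\frac12$ for all $v\in S$. These events decrease with $t$, and $\cA_t$ is determined by $\cF_t$.

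On $\cA_{t-1}$, step $t$ deposits at a given $v\in S$ with conditional probability at least $\frac1{N_k}\cdot\frac12\cdot\frac{19}{20}$. The three factors are for $\rho_t$ to contain $v$, to be unobstructed above $v$, and to continue to an occupied vertex. Also $(\tau_k-\tau_{k-1})/N_k\ge\frac n{40k}-1\ge\frac n{41k}$. Thus
\[
\Pr(\cA_{\tau_k})\le\Big(1-\frac{19|S|}{40N_k}\Big)^{\tau_k-\tau_{k-1}}\le e^{-|S|n/(90k)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.low}(a)]
Level $1$ is ready. If level $k+1$ is not ready, then one of its vertices has a set of more than $k/20$ lower neighbors outside $C_{\tau_k}$. By Lemma \ref{l.fill},
\[
\Pr(\cG_k\text{ holds and level $k+1$ is not ready})\le2^{k+1}N_{k+1}e^{-n/1800}.
\]
By \eqref{few} these bounds sum to $o(1)$. Lemma \ref{l.block} and induction on $k$ now show that w.h.p.
\begin{equation}\label{good}
\cG_k\text{ holds and level $k+1$ is ready, for all }1\le k\le k^*.
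\end{equation}

Let $s=\lceil e^{-n/(100k)}N_k\rceil$. Using Lemma \ref{l.fill} again,
\[
\Pr(\cG_k\text{ and }|\cL_k\setminus C_{\tau_k}|\ge s)\le\Big(\frac{eN_k}{s}\Big)^se^{-sn/(90k)}\le e^{-sn/(1000k)}.
\]
This is at most $e^{-\sqrt n/1000}$, because $s\ge1$ always and $s\ge(n/k)^ke^{-k/100}\ge k$ when $k>\sqrt n$. Summing over $k$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.low}(b)]
Fix $k$ in the stated range and put
\[
M=N_k\exp\Big\{-\Big(\frac1{20}+\frac{20}{19}\Big)\frac nk\Big\}.
\]
Then $M/4\ge e^{-10n/(9k)}N_k$. Also $\log M\ge k\log(n/k)-1.11\,n/k$. This bound increases with $k$ and is at least $0.1k\log n$ at $k=\sqrt{3n/\log n}$, so $M\ge n^4$.

Let $U$ be the set of vertices of $\cL_k$ on none of $\rho_1,\dots,\rho_{\tau_k}$. Then
\[
\E|U|=N_k(1-1/N_k)^{\tau_k}\ge N_ke^{-n/(20k)}\ge M.
\]
The events $v\in U$ are pairwise negatively correlated, so Chebyshev's inequality gives $|U|\ge\frac12N_ke^{-n/(20k)}$ with probability at least $1-4/M$. Condition on a history $\cF_{\tau_k}$ in which this holds and level $k+1$ is ready. Let $O=\cL_k\cap C_{\tau_k}$.

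We generate the rest of the process with stacks, as in Diaconis and Fulton \cite{DF}. Give each $w\in\cL_{k+1}$ its own infinite list of independent, uniformly random lower neighbors. A particle that arrives at $w$ attempts to move to the first unused entry of that list.

Call $v\in U$ \emph{shielded} if, in the list of every upper neighbor $w$ of $v$, an element of $O$ appears before $v$ does. A particle that draws this element is deposited at $w$, and no particle arrives at $w$ afterwards. So a shielded vertex is never occupied.

Each $w$ has at least $19k/20$ lower neighbors in $O$. Hence each $v\in U$ is shielded with probability at least $(1+\frac{20}{19k})^{-n}\ge e^{-20n/(19k)}$, and the number $Z$ of shielded vertices has $\E Z\ge M/2$. Two vertices with no common upper neighbor are shielded independently, so $\operatorname{Var}Z\le n^2\E Z$. Chebyshev's inequality gives $\Pr(Z<M/4)\le8n^2/M\le8/n^2$. Summing the failure probabilities over $k$ and using \eqref{good} completes the proof.
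\end{proof}

\section{Further Questions}\label{s.q}
Frieze and Pegden asked how far the exponent $a$ in Theorem \ref{t.path} can be raised. Together with \eqref{final}, the next bound shows that the isolated path has length of order $\sqrt n$. In particular the theorem fails for $a=\frac12$.

\begin{proposition}
For $1\le\ell<n$ we have $\Pr(X_1=\dots=X_\ell=1)\le e^{-\ell^2/(2n)}$.
\end{proposition}
\begin{proof}
Condition on the history up to the step that opens depth $d$, say at a vertex $u$ directly above an occupied vertex $u'$. Until the next deposit at depth at most $d$, each step opens depth $d-1$ with probability $1/N_d$. It deposits a second particle at depth $d$ if its path contains $u'$ but not $u$, which has probability
\[
\frac d{(d+1)N_{d+1}}=\frac d{(n-d)N_d}.
\]
So depth $d$ receives a second particle before depth $d-1$ opens with conditional probability at least $d/n$. Applying this for $d=\ell,\dots,1$ gives the bound $\prod_{d\le\ell}(1-d/n)\le e^{-\ell^2/(2n)}$.
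\end{proof}

They also conjectured that $\tend=o(2^n)$. This follows from \eqref{down} by a cascade of thresholds like the one in \cite[Section 3.1]{BY}.

\begin{proposition}\label{p.time}
There is a constant $c>0$ such that $\E\tend\le2^{n-cn^{1/3}}$.
\end{proposition}
\begin{proof}
Let $r=\lceil n^{2/3}\rceil$, $q=\lfloor2^{n/(4r)}\rfloor$, $j_1=\lfloor n/2\rfloor-r$ and $j_2=j_1+2r$. Label a step $t\le\tend$ with the largest $j\in[j_1,j_2]$, if there is one, for which $C_{t-1}$ has at least $q^{j_2-j}$ vertices on levels $j$ and higher. An unlabeled step has $t=|C_{t-1}|<q^{2r}+\sum_{i<j_1}N_i$.

At a step labeled $j<j_2$, some level $i\ge j$ has occupied fraction at least $q^{j_2-j}2^{-n}$. By \eqref{down}, the step deposits above level $j$ with at least this conditional probability. At most $q^{j_2-j-1}$ steps labeled $j$ can do so, and hence the expected number of steps labeled $j$ is at most $2^n/q$.

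At a step labeled $j_2$ the highest occupied level is some $i\ge j_2$. By \eqref{down}, level $i$ remains the highest for at most $N_i$ steps in expectation. Altogether,
\[
\E\tend\le q^{2r}+\frac{2r\,2^n}q+\sum_{i<j_1}N_i+\sum_{i\ge j_2}N_i.
\]
Here $q^{2r}\le2^{n/2}$ and $q=2^{\Theta(n^{1/3})}$. By Hoeffding's inequality the two sums total at most $2^{n+1}e^{-2(r-1)^2/n}$.
\end{proof}

We did not optimize the constant $1/200$ in Theorem \ref{t.mean}, and we have not proved a lower bound to match Proposition \ref{p.time}.

\begin{question}
For fixed $\varepsilon>0$, is $\mu_d$ bounded uniformly over $d\le(\frac12-\varepsilon)n$?
\end{question}

\begin{question}
Is $\tend=2^{n-\Theta(n^{1/3})}$ w.h.p.?
\end{question}

\end{document}
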